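\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\Pw}{\mathcal P(\omega)}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\one}{\mathbf 1}

\title{\bf Homogeneity and injectivity by pressing down in the extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of S.\ Fuchino's theorem that proper nice side-by-side
products force the Homogeneity Principle $\HP(\kappa)$ and the Injectivity
Principle $\IP(\kappa,\lambda)$. Names are thinned out in the generic
extension instead of the ground model, and the required stationary sets are
obtained by counting. One argument serves both principles and index sets of
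every size.
\end{abstract}

\section{Introduction}
I.\ Juh\'asz, L.\ Soukup and Z.\ Szentmikl\'ossy \cite{JSS} isolated several
principles about sequences of reals and established them in Cohen extensions.
S.\ Fuchino \cite{F} strengthened them to $\HP(\kappa)$ and
$\IP(\kappa,\lambda)$, and showed that these are forced by a wide class of
side-by-side products. In the later paper of J.\ Brendle and S.\ Fuchino
\cite{BF}, a product theorem is proved for $\IP$, and $\HP(\kappa)$ is deduced
from $\IP(\kappa,\kappa)$. We recall the principles in section~\ref{S3}. In
section~\ref{S4} we prove a theorem which contains the consistency theorems of
\cite{F} (5.2, 5.7, 5.12 and 5.13 there).

The proof in \cite{F} thins out a sequence of names in the ground model. As the
product need not be ccc, the $\alpha$th real has a countable name only below
some condition $p_\alpha$, and these conditions must be carried through the
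argument. A lemma, proved with elementary submodels, shows that stationarily
many of them can be forced into the generic filter. It is applied again to
permuted conditions to obtain the witnessing sets. Index sets larger than
$\kappa$ require a further reduction, and $\IP$ requires a second proof.

Two changes remove these steps. First, we choose the names and press down
\emph{after} forcing. Every real then has a countable name outright, and large
index sets need no special treatment. Second, we never show that a set is
forced to be stationary. All the sets we may need as witnesses lie in one
family of size $<\kappa$, and we discard its non-stationary members in advance.
After this, both principles follow from the product lemma and weak homogeneity.

The remaining ideas are known. Isomorphism of names goes back to K.\ Kunen
\cite{K68}. For Cohen forcing, \cite[\S3]{JSS} obtains a stationary
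$\Delta$-system from Fodor's lemma, absorbs its root into an intermediate
model, and defines witnessing sets from copies of one condition. Fewer than
$\kappa$ non-stationary sets are discarded, for another purpose, in
\cite[\S2]{JSS}. The use of properness to get countable names is from \cite{F}.
Our uses of a homogeneous remainder forcing and of mutual genericity are those
of R.\ Solovay \cite{So}.

\section{Preliminaries}
A \emph{real} is a subset of $\omega$. We write $f''X$ for the image of $X$
under $f$, and $(X_0,\dots,X_{n-1})$ for the set of injective tuples in
$X_0\times\dots\times X_{n-1}$. Put $(X)^n=(X,\dots,X)$ and
$(X)^{<\omega}=\bigcup_{n\ge1}(X)^n$; as in \cite{BF}, the empty tuple is
disregarded. For a tuple $\vec\alpha$, let
$f(\vec\alpha)=\langle f(\alpha_0),\dots,f(\alpha_{n-1})\rangle$.

In \cite{F}, \emph{definable} means definable with parameters over
$(\mathcal H(\aleph_1),\in)$. Such parameters can be coded by a real, and we
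use only that a definable set is defined in the universe by a formula with a
real parameter.

A cardinal $\kappa$ is \emph{$\aleph_0$-inaccessible} if it is regular and
$\mu^{\aleph_0}<\kappa$ for all $\mu<\kappa$. In particular
$\kappa>2^{\aleph_0}$. The value of a name $\tau$ under a filter $H$ is
$\tau[H]$. Besides the basic theory of forcing, we use the following textbook
facts (see \cite{J}, \cite{K}).
\begin{itemize}
\item Fodor's lemma and the $\kappa$-completeness of the non-stationary ideal
on a regular uncountable $\kappa$.
\item If $\kappa$ is $\aleph_0$-inaccessible, every $\kappa$-sequence of
countable sets has a subsequence of length $\kappa$ forming a $\Delta$-system.
\item In a proper extension of $V$, every countable subset of $V$ is covered by
a set which is countable in $V$. In particular $\omega_1$ is preserved.
\item In a $\kappa$-cc extension of $V$, with $\kappa$ regular, $\kappa$ stays
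regular and every subset of $V$ of size $<\kappa$ is covered by a set of size
$<\kappa$ in $V$.
\item The product lemma: the $P_0\times P_1$-generic filters over $V$ are the
sets $G_0\times G_1$ with $G_0$ generic over $V$ and $G_1$ generic over
$V[G_0]$.
\end{itemize}

\section{Homogeneity and Injectivity Principles}\label{S3}
Let $\kappa$ be regular and uncountable. The two principles of \cite{F} are as
follows.

\medskip\noindent
$\HP(\kappa)$: \emph{Whenever $f:\kappa\to\Pw$ and $A\subseteq(\Pw)^{<\omega}$
is definable, one of the following holds.}
\begin{itemize}
\item[(h0)] $(f''D)^{<\omega}\subseteq A$ for some stationary
$D\subseteq\kappa$.
\item[(h1)] $(f''D_0,\dots,f''D_{n-1})\cap A=\emptyset$ for some $n\ge1$ and
stationary $D_0,\dots,D_{n-1}\subseteq\kappa$.
\end{itemize}

\noindent
$\IP(\kappa,\lambda)$: \emph{Whenever $f:\kappa\to\Pw$ and
$g:(\Pw)^{<\omega}\to\Pw$ is definable, one of the following holds.}
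\begin{itemize}
\item[(i0)] For some stationary $D\subseteq\kappa$, we have
$|g''(f''D)^n|<\lambda$ for all $n$.
\item[(i1)] For some $n\ge1$ and stationary
$D_0,\dots,D_{n-1}\subseteq\kappa$, we have $g(\vec x)\ne g(\vec y)$ whenever
$\vec x,\vec y\in(f''D_0,\dots,f''D_{n-1})$ differ in every coordinate.
\end{itemize}

The axioms $\HP$, $\IP$ and $\IP^+$ assert $\HP(\kappa)$, $\IP(\kappa,\kappa)$
and $\IP(\kappa,\aleph_1)$ respectively, for all regular $\kappa\ge\aleph_2$.

If $\kappa>2^{\aleph_0}$, then $\HP(\kappa)$ and $\IP(\kappa,2)$ hold
trivially. Indeed, $f$ is then constant on a stationary set $D$, so
$(f''D)^{<\omega}$ consists of a single tuple, of length~$1$.

\section{Nice side-by-side products}\label{S4}
Let $Q$ be a partial ordering with largest element $\one$, and let $I$ be a
set. For $p:I\to Q$, put $\supp(p)=\{i:p(i)\ne\one\}$. For $X\subseteq I$, let
$p\restr X$ agree with $p$ on $X$ and be $\one$ elsewhere. A \emph{nice
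side-by-side $I$-product of $Q$} is a partial ordering $P$ which consists of
functions $I\to Q$ with countable support, has the constant function $\one$ as
its largest element, and satisfies:
\begin{itemize}
\item[(p1)] For each $X\subseteq I$, the map
$p\mapsto\langle p\restr X,\,p\restr(I\setminus X)\rangle$ is an isomorphism of
$P$ onto $P_X\times P_{I\setminus X}$, where
$P_X=\{p\in P:\supp(p)\subseteq X\}$.
\item[(p2)] Each permutation of $I$ acts on $P$ as an automorphism, by
permuting coordinates.
\end{itemize}
Examples are the finite and countable support products and the pseudo product
of \cite{FSS}.

The definition in \cite{F} is phrased with copies $Q_i\subseteq P$ of $Q$,
projections $\pi_i$ onto them, and conditions (n1)--(n4) on infima. To put it
in the form above, identify each $Q_i$ with $Q$, and $p$ with
$\langle\pi_i(p):i\in I\rangle$. This is one-to-one, since $p=\inf_i\pi_i(p)$
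by (n1). Moreover, if $p=\inf_i q_i$ with $q_i\in Q_i$, then $q_i=\pi_i(p)$,
because by (n2) and (n3) both are the first component of $p$ in
$P_{\{i\}}\times P_{I\setminus\{i\}}$. So the infima in (n2) and (n3) restrict
and glue functions, and the automorphisms in (n4) permute coordinates. This
gives (p1) and (p2).

\begin{Thm}\label{main}
Let $\kappa$ be $\aleph_0$-inaccessible, let $|Q|<\kappa$, and let $P$ be a
proper nice side-by-side $I$-product of $Q$, for any set $I$. Then:
\begin{itemize}
\item[\rm(1)] $P$ forces $\HP(\kappa)$.
\item[\rm(2)] $P$ forces $\IP(\kappa,\aleph_2)$. If $P$ has the $\lambda$-cc,
it also forces $\IP(\kappa,\lambda)$.
\end{itemize}
\end{Thm}

Fix $\kappa,Q,I,P$ as in the theorem and a $P$-generic filter $G$ over $V$. The
symbols $P$ and $P_X$ always denote the orderings computed in $V$. A
\emph{countable name} is a set of pairs $\langle\check k,p\rangle$, with
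$k\in\omega$ and $p\in P$, which belongs to $V$ and is countable there. We
begin with some routine facts.

\begin{Lemma}\label{basic}
\mbox{}
\begin{itemize}
\item[\rm(1)] Two conditions which agree on the intersection of their supports
are compatible.
\item[\rm(2)] $P$ has the $\kappa$-cc.
\item[\rm(3)] Every real of $V[G]$ has a countable name.
\item[\rm(4)] If $I$ is uncountable and $X\subseteq I$, every injection
$e:X\to I$ in $V$ induces, by moving coordinates, an isomorphism
$p\mapsto e(p)$ of $P_X$ onto $P_{e''X}$.
\end{itemize}
\end{Lemma}

\begin{proof}
(1): Given such $p$ and $q$, (p1) provides $s\in P$ which agrees with $p$ on
$\supp(p)$ and with $q$ elsewhere. Both $p$ and $q$ are restrictions of $s$, so
$s\le p,q$.

(2): Among $\kappa$ conditions, $\kappa$ many have supports forming a
$\Delta$-system. Since $|Q|^{\aleph_0}<\kappa$, two of these agree on the root.
Apply (1).

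(3): Let $x=\dot y[G]$. For each $k\in x$ pick $p_k\in G$ forcing
$k\in\dot y$. Cover $\{\langle k,p_k\rangle:k\in x\}$ by a set
$C\subseteq\omega\times P$ which is countable in $V$. Then
$\{\langle\check k,p\rangle:\langle k,p\rangle\in C,\ p\Vdash k\in\dot y\}$ is
a name for $x$.

(4): On the countable union of the supports of any two conditions, $e$ agrees
with a permutation of $I$. The same holds for $e^{-1}$. Apply (p2).
\end{proof}

Thus $\kappa$ is regular and greater than $\omega_1$ in $V[G]$. If
$|I|<\kappa$, there are fewer than $\kappa$ countable names. Then
$2^{\aleph_0}<\kappa$ in $V[G]$, and the theorem is trivial. \emph{So we assume
$|I|\ge\kappa$.}

We work in $V[G]$ and fix $f:\kappa\to\Pw$ and a real $a$. The next lemma
presents stationarily many $f(\alpha)$ as values of a single name at mutually
generic filters.

\begin{Lemma}\label{reduction}
There are sets $R,N\subseteq I$ in $V$, with $|R|<\kappa$ and $N$ countable,
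for which the following holds with $W=V[G\cap P_R]$ and $B=P_N$. We have
$a\in W$, and there are a $B$-name $\tau\in W$, a stationary
$S\subseteq\kappa$ and filters $H_\alpha\subseteq B$, $\alpha\in S$, such that:
\begin{itemize}
\item[\rm(a)] $f(\alpha)=\tau[H_\alpha]$ for all $\alpha\in S$.
\item[\rm(b)] If $\vec\alpha\in(S)^n$ and
$H_{\vec\alpha}=H_{\alpha_0}\times\dots\times H_{\alpha_{n-1}}$, then for some
$K$ the filter $H_{\vec\alpha}\times K$ is $B^n\times P$-generic over $W$, and
$W[H_{\vec\alpha}\times K]=V[G]$.
\item[\rm(c)] For each $b\in B$, the set $S_b=\{\alpha\in S:b\in H_\alpha\}$ is
empty or stationary.
\end{itemize}
\end{Lemma}

\begin{proof}
Fix a countably infinite $M\subseteq I$ in $V$. By Lemma~\ref{basic}(3),(4), we
can choose for each $\alpha<\kappa$ an injection $e_\alpha:M\to I$ in $V$ and a
countable $P_M$-name $\dot x_\alpha$ such that
\[
f(\alpha)=\{k:\ e_\alpha(p)\in G\text{ for some }
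\langle\check k,p\rangle\in\dot x_\alpha\}.
\]
The sequence of these choices need not be in $V$. Let $X_\alpha=e_\alpha''M$
and $J_\alpha=\bigcup_{\beta<\alpha}X_\beta$.

If $\operatorname{cf}(\alpha)=\omega_1$, the countable set
$X_\alpha\cap J_\alpha$ is contained in $J_\gamma$ for some $\gamma<\alpha$. By
Fodor's lemma, one $\gamma$ works for all $\alpha$ in a stationary set $S$. By
the $\kappa$-cc, cover $J_\gamma$ by a set $R\subseteq I$ of size $<\kappa$ in
$V$. Add to $R$ the supports of the conditions in a countable name for $a$, so
that $a\in W$. For $\beta<\alpha$ in $S$ we have
$X_\beta\cap X_\alpha\subseteq J_\gamma\subseteq R$. Hence the sets
$X_\alpha\setminus R$, $\alpha\in S$, are pairwise disjoint.

Each pair $\langle\dot x_\alpha,\ e_\alpha\cap(M\times R)\rangle$ lies in $V$,
where there are at most $(|Q|+|R|+2)^{\aleph_0}<\kappa$ possibilities for it.
Shrink $S$ to a stationary set on which this pair has a constant value
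$\langle\dot x,e\rangle$. Put $N=M\setminus\dom(e)$ and
\begin{align*}
H_\alpha&=\{b\in B:e_\alpha(b)\in G\},\\
\tau&=\{\langle\check k,p\restr N\rangle:\ \langle\check k,p\rangle\in\dot x,\
e(p\restr\dom(e))\in G\cap P_R\}\in W.
\end{align*}
For $p\in P_M$ and $\alpha\in S$, we have $e_\alpha(p)\in G$ if and only if
$e(p\restr\dom(e))\in G$ and $p\restr N\in H_\alpha$. This gives (a).

Given $\vec\alpha\in(S)^n$, consider $R$, the sets
$e_{\alpha_i}''N=X_{\alpha_i}\setminus R$ for $i<n$, and the complement of
their union. These form a partition of $I$ which lies in $V$, and the last
piece has size $|I|$. So (p1) and Lemma~\ref{basic}(4) give an isomorphism
$P\cong P_R\times B^n\times P$ in $V$. It carries $G$ to
$(G\cap P_R)\times H_{\vec\alpha}\times K$ for some $K$, and (b) follows by the
product lemma.

Finally, remove from $S$ all those $S_b$ which are non-stationary. Since
$|B|<\kappa$, the set removed is non-stationary. Each $S_b$ therefore becomes
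empty or stays stationary, which gives (c).
\end{proof}

Fix these objects. Let $\tau_i$ be the $B^n\times P$-name for the value of
$\tau$ at the $i$th factor. For a formula $\varphi(x_0,\dots,x_{n-1})$ with
parameters in $W$, say that $\vec b\in B^n$ \emph{secures} $\varphi$ if, in $W$,
\[
\langle\vec b,\one\rangle\Vdash_{B^n\times P}\varphi(\tau_0,\dots,\tau_{n-1}).
\]

\begin{Lemma}\label{truth}
For $\vec\alpha\in(S)^n$, the statement $\varphi(f(\vec\alpha))$ holds in
$V[G]$ if and only if some $\vec b\in H_{\vec\alpha}$ secures $\varphi$.
\end{Lemma}

\begin{proof}
By (a) and (b), it suffices to show that if $\langle\vec b,p\rangle$ forces
$\varphi(\tau_0,\dots,\tau_{n-1})$, then so does $\langle\vec b,\one\rangle$.
Otherwise some $\langle\vec c,q\rangle$ with $\vec c\le\vec b$ forces the
negation. Take a permutation $\pi\in V$ of $I$ which moves $\supp(p)$ off
$\supp(q)$. Acting on the last factor, $\pi$ fixes the $\tau_i$ and the names
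of the parameters. So $\langle\vec b,\pi(p)\rangle$ forces
$\varphi(\tau_0,\dots,\tau_{n-1})$. But this condition is compatible with
$\langle\vec c,q\rangle$ by Lemma~\ref{basic}(1), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $A$ be defined from $a$, and suppose that $S$ does not witness (h0). Then
$f(\vec\alpha)\notin A$ for some $\vec\alpha\in(S)^n$. By Lemma~\ref{truth},
some $\vec b\in H_{\vec\alpha}$ secures ``$\vec x\notin A$''. The set
$D_i=S_{b_i}$ contains $\alpha_i$, so it is stationary by (c). Every element of
$(f''D_0,\dots,f''D_{n-1})$ is $f(\vec\beta)$ for some $\vec\beta\in(S)^n$ with
$\vec b\in H_{\vec\beta}$. By Lemma~\ref{truth} again, it is not in $A$. Hence
(h1) holds.
\end{proof}

For the Injectivity Principle we also need to bound the size of antichains.

\begin{Lemma}\label{antichains}
Let $E\in W$ be an antichain in $B^n$. Then $|E|\le\aleph_1$ in $V[G]$. If $P$
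has the $\lambda$-cc in $V$, then also $|E|<\lambda$.
\end{Lemma}

\begin{proof}
Identify $B^n$ with $P_X$ for a countable $X\subseteq I\setminus R$ in $V$.
Take in $V$ injections $j_\xi:X\to I$, $\xi<\omega_1$, with pairwise disjoint
ranges. The support of any condition misses one of these ranges. So, by
density, each $u\in P_X$ belongs to one of the $\aleph_1$ filters
$\{u:j_\xi(u)\in G\}$. Each filter contains at most one element of $E$.

If $|E|\ge\lambda$, some $r\in P_R$ forces that a sequence
$\langle\dot u_\xi:\xi<\lambda\rangle$ consists of pairwise incompatible
elements of $P_X$. In $V$, choose $r_\xi\le r$ and $u_\xi$ with
$r_\xi\Vdash\dot u_\xi=\check u_\xi$. The pairs $\langle r_\xi,u_\xi\rangle$
form an antichain of size $\lambda$ in $P_R\times P_X$, which is a factor of
$P$. So $P$ does not have the $\lambda$-cc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $g$ be defined from $a$. For each $n\ge1$, define in $W$
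\begin{align*}
\sigma_n&=\{\langle\check k,\vec b\rangle:\ k\in\omega,\ \vec b\in B^n
\text{ secures ``}k\in g(\vec x)\text{''}\},\\
Y_n&=\{y\subseteq\omega:\ u\Vdash_{B^n}\sigma_n=\check y
\text{ for some }u\in B^n\}.
\end{align*}
By Lemma~\ref{truth}, $\sigma_n[H_{\vec\alpha}]=g(f(\vec\alpha))$ whenever
$\vec\alpha\in(S)^n$ and $f(\vec\alpha)$ is injective. Choosing in $W$ a
witness $u$ for each $y\in Y_n$ gives an antichain, so the bounds of
Lemma~\ref{antichains} apply to $|Y_n|$. Hence $S$ witnesses (i0) if
$g''(f''S)^n\subseteq Y_n$ for all $n$.

Otherwise, take $\vec\alpha\in(S)^n$ with $f(\vec\alpha)$ injective and
$\sigma_n[H_{\vec\alpha}]\notin Y_n$. Some $\vec b\in H_{\vec\alpha}$ forces
$\sigma_n\notin\check Y_n$. Fix $m$ such that the sets $f(\alpha_i)\cap m$ are
distinct, and strengthen each $b_i$ within $H_{\alpha_i}$ to decide
$\tau\cap m$. Then the sets $D_i=S_{b_i}$ are pairwise disjoint, and they are
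stationary by (c). We show that they witness (i1).

Suppose that $\vec x,\vec y\in(f''D_0,\dots,f''D_{n-1})$ differ in every
coordinate and $g(\vec x)=g(\vec y)$. Write $\vec x=f(\vec\beta)$ and
$\vec y=f(\vec\gamma)$ with $\beta_i,\gamma_i\in D_i$. These $2n$ ordinals are
distinct, so $H_{\vec\beta}\times H_{\vec\gamma}$ is generic over $W$ by (b).
Some $\langle u,v\rangle$ in this filter forces that the two factors give
$\sigma_n$ the same value. Then $u$ decides ``$k\in\sigma_n$'' for every $k$:
if not, we could extend $v$ to decide it one way and $u$ to decide it the other
way. Therefore $\sigma_n[H_{\vec\beta}]\in Y_n$, which contradicts
$\vec b\in H_{\vec\beta}$.
\end{proof}

Theorem~\ref{main} with $I=\kappa$ gives Theorems 5.2 and 5.12 of \cite{F}. Its
case $|Q|\le2^{\aleph_0}$ gives Theorems 5.7 and 5.13 there, whose concluding
assertions are contained in the following corollary.

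\begin{Cor}
Assume $\mathrm{CH}$. Let $P$ be a proper nice side-by-side $I$-product of $Q$,
where $|Q|\le\aleph_1$ and $|I|<\aleph_\omega$. Then $P$ forces $\HP$ and
$\IP$. If $P$ is ccc, it forces $\IP^+$.
\end{Cor}

\begin{proof}
Under CH, each $\aleph_n$ with $2\le n<\omega$ is $\aleph_0$-inaccessible.
Being proper and $\aleph_2$-cc, $P$ preserves cardinals, and
Theorem~\ref{main} applies to these $\aleph_n$. Counting countable names shows
that $P$ forces $2^{\aleph_0}<\aleph_\omega$, so the principles are trivial at
all larger regular cardinals.
\end{proof}

The bound $\aleph_2$ in Theorem~\ref{main}(2) cannot in general be lowered to
$\aleph_1$; see \cite[Theorem 5.2]{BF}. Our thinning argument still needs
$\mu^{\aleph_0}<\kappa$ for all $\mu<\kappa$, so it says nothing about the
question in \cite{F} whether $\HP(\aleph_{\omega+1})$ is consistent with
$2^{\aleph_0}>\aleph_\omega$.

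\end{document}
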